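\documentclass[reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\ee{\epsilon}
\def\pp{\partial}
\def\TT{\mathbb{T}^2}
\def\cT{\mathcal{T}}
\def\cH{\mathcal{H}}

\begin{document}

\title[Geostrophic Adjustment Model with Weak Dissipation]
{A Short Proof of the Well-posedness of the Reduced $3D$ Geostrophic Adjustment Model with Weak Dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Cao, Lin and Titi that the reduced $3D$ primitive geostrophic adjustment model with weak dissipation is locally well-posed, for the same initial data and in the same class of strong solutions. The proof rests on one inequality for the linearized operator, which requires estimating three products. This inequality gives the a priori bounds, the convergence of the Galerkin approximations without a compactness theorem, the uniqueness, and the continuous dependence on the initial data. It also gives the global well-posedness for small initial data, with exponential decay.
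\end{abstract}

\maketitle

\section{Introduction}

The relaxation of a rotating stratified fluid toward geostrophic balance is often modeled by the primitive equations for flows that do not vary in one horizontal direction (see, e.g., \cite{GI82}). We are concerned with the following weakly dissipative version of this model, introduced by Cao, Lin and Titi \cite{CLT20}:
\begin{align}
&u_t+uu_x+wu_z+\ee_1u-f_0v+p_x-\nu u_{zz}=0, \label{EQ-u}\\
&v_t+uv_x+wv_z+\ee_1v+f_0u-\nu v_{zz}=0, \label{EQ-v}\\
&\ee_2w+p_z+T=0, \label{EQ-p}\\
&u_x+w_z=0, \label{EQ-div}\\
&T_t-\kappa\Delta T+uT_x+wT_z=0. \label{EQ-T}
\end{align}
The velocity $(u,v,w)$, the pressure $p$ and the temperature $T$ are functions of $(x,z,t)$. The Coriolis parameter $f_0$ is a real constant. The vertical viscosity $\nu$, the diffusivity $\kappa$ and the friction coefficients $\ee_1,\ee_2$ are positive.

The mathematical theory of the viscous primitive equations goes back to Lions, Temam and Wang \cite{LTW92}. Strong solutions exist globally under full viscosity, by Cao and Titi \cite{CT07}, and under horizontal viscosity alone, by Cao, Li and Titi \cite{CLiT16}. For fractional horizontal dissipation in two dimensions, see Abdo, Lin and Tan \cite{ALT25} and Lin and Tan \cite{LT26}. Without horizontal dissipation, the derivative lost in recovering $w$ from \eqref{EQ-div} is a serious obstacle. The inviscid equations are ill-posed in Sobolev spaces, by Renardy \cite{RE09} and Han-Kwan and Nguyen \cite{HN16}, and the results of \cite{GMV20,LLT22} for vertical viscosity alone assume Gevrey or analytic data.

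It was discovered in \cite{CLT20} that the friction term $\ee_2w$, of a type used in ocean models \cite{S98,SV97}, removes this obstacle. The main theorem there, \cite[Theorem 5]{CLT20}, asserts local well-posedness for initial data in
\[
X:=\{f\in H^1:\ f_x\in H^1\},
\]
and \cite[Theorem 8]{CLT20} asserts that the solution is global if the data are small. (Our references to \cite{CLT20} are to its arXiv version of March 2019.) The proof given there is the only one known to us. It tests four equations against three multipliers each, and bounds more than twenty resulting trilinear terms one by one. These bounds are redone for small data, uniqueness has its own estimates, and existence relies on the Aubin--Lions lemma.

In this paper we prove both theorems, as Theorems \ref{T-LOCAL} and \ref{T-GLOBAL} below, without this term-by-term analysis. Let $U$ collect the unknowns $u,v,T$. The point is that $X$ lies exactly one derivative above the space $L^2_zH^1_x$, and that $U$, $U_x$ and $U_z$ all solve the linearized equation (about $U/2$ in the first case, and about $U$ in the others). So it is enough to estimate the linearized operator in $L^2_zH^1_x$. This is easy, because $H^1_x$ is an algebra at each height $z$, and only one derivative has to be commuted with the transport term. The $L^2$ case of the same estimate, Proposition \ref{P-KEY}, controls the difference of two solutions or of two Galerkin approximations. What remains is the classical argument for strong solutions of the $3D$ Navier--Stokes equations (cf.\ \cite{CF88}), with the same exponents. We do not revisit the other results of \cite{CLT20}, which concern a special case with rougher data and a Voigt regularization.

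The reduction to Proposition \ref{P-KEY} is our contribution, and the ideas around it are known. The space $X$, the use of the damping of $w$ to absorb the lost derivative, and the weighting of the temperature come from \cite{CLT20}. Estimating products one variable at a time is standard for anisotropic fluids \cite{CDGG00,CW13}. The role of the linearized equation in local theory is explained by Ifrim and Tataru \cite{IT23}. Building a solution from a coercivity inequality in a strong norm is in the spirit of Kato and Lai \cite{KL84}, and showing that the approximations are Cauchy in a weaker norm is as in \cite[Chapter 3]{MB02}. No result from these works is used in the proofs.

Section 2 contains the notation and an elementary lemma. In section 3.1 we write the system as a single evolution equation. We prove the local well-posedness in section 3.2, and the global well-posedness for small data in section 3.3.

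\section{Preliminaries}

Functions are defined on the unit torus $\TT$ and take real scalar or vector values. The constants $c,C,C_0,C_1$ are positive and depend only on $\nu,\kappa,\ee_1,\ee_2,f_0$; the value of $C$ is not fixed. We write $\overline f=\int_0^1f\,dz$ and $\langle f\rangle=\int_{\TT}f\,dxdz$. At each height $z$ we set
\[
|f|_0^2=\int_0^1|f(x,z)|^2dx,\qquad |f|_1^2=|f|_0^2+|f_x|_0^2 .
\]
For $s\in\{0,1\}$ we then set
\[
\|f\|_s^2=\int_0^1|f|_s^2\,dz,\qquad
\|f\|_X^2=\|f\|_1^2+\|f_x\|_1^2+\|f_z\|_1^2,
\]
with inner products $(\cdot,\cdot)_s$ and $(\cdot,\cdot)_X$. Thus $\|\cdot\|_0$ is the $L^2$ norm, and $\|f\|_X^2=\|f\|_{H^1}^2+\|f_x\|_{H^1}^2$.

\begin{lemma}\label{L-1}
Let $s\in\{0,1\}$. Whenever the right-hand sides are finite,
\begin{align}
|fg|_s&\le C|f|_s|g|_1, \label{prod}\\
\sup_z|f|_s^2&\le\|f\|_s^2+2\|f\|_s\|f_z\|_s, \label{supz}\\
\|f\|_{L^\infty}&\le C\big(\|f\|_1+\|f_z\|_1\big). \label{sup}
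\end{align}
\end{lemma}

\begin{proof}
Every $\phi\in W^{1,1}(0,1)$ satisfies $\sup\phi\le\int_0^1(\phi+|\phi'|)$. The choice $\phi(x)=|g(x,z)|^2$ gives $\sup_x|g|^2\le2|g|_1^2$, and \eqref{prod} follows from the product rule. The choice $\phi(z)=|f|_s^2$ gives \eqref{supz}. The two bounds together give \eqref{sup}.
\end{proof}

Let $R=-\pp_z^{-1}\pp_x$ be the Fourier multiplier with symbol $-k_1/k_2$ for $k_2\ne0$, and $0$ for $k_2=0$. It commutes with derivatives, is symmetric for $(\cdot,\cdot)_s$, and exchanges even and odd functions of $z$. Moreover,
\begin{equation}\label{R}
\overline{Rf}=0,\qquad (Rf)_z=-(f-\overline f)_x,\qquad \|Rf\|_s\le\|f_x\|_s .
\end{equation}
We also use the Poincar\'e inequalities $\|f-\overline f\|_s\le\|f_z\|_s$ and $\|f-\langle f\rangle\|_s\le\|\nabla f\|_s$.

\section{Well-posedness of system (\ref{EQ-u})--(\ref{EQ-T})}

As in \cite{CLT20}, we pose the problem on $\TT$, with
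\begin{align}
&u,\ v\ \text{ even in } z,\qquad T\ \text{ odd in } z, \label{SYM}\\
&(u,v,T)|_{t=0}=(u_0,v_0,T_0). \label{IC}
\end{align}
Restriction to $0\le z\le\frac12$ gives the channel problem with $u_z=v_z=w=T=0$ on the walls.

\subsection{Reformulation of The Problem}

The vertical velocity and the pressure gradient are given in terms of $(u,v,T)$ by the formulas of \cite[section 3.1]{CLT20}. With $q:=-\int_0^z(\ee_2w+T)_x\,dz'$, they read
\begin{equation}\label{wp}
\begin{aligned}
&w=-\int_0^zu_x\,dz',\qquad p_z=-\ee_2w-T,\\
&p_x=q-\overline q+f_0\big(\overline v-\langle v\rangle\big)-2\,\overline{uu_x}.
\end{aligned}
\end{equation}
Then \eqref{EQ-p} and \eqref{EQ-div} hold automatically, and $w$ is periodic under the compatibility condition
\begin{equation}\label{COM}
\overline{u_x}=0.
\end{equation}

We rescale the temperature and collect the unknowns:
\[
\mu:=\sqrt{\kappa\ee_2},\qquad\theta:=T/\mu,\qquad U:=(u,v,\theta),\qquad U_0:=(u_0,v_0,T_0/\mu).
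\]
Let $\cH$ be the space of all $V=(V_1,V_2,V_3)\in L^2(\TT)^3$ such that $\overline{V_1}$ is constant and $\langle V_3\rangle=0$. We impose no parity in $\cH$, so that derivatives of its smooth elements belong to it. The orthogonal projection onto $\cH$ is
\[
PV=\big(V_1-\overline{V_1}+\langle V_1\rangle,\ V_2,\ V_3-\langle V_3\rangle\big),
\]
and it simply deletes some Fourier modes. For $V\in\cH$, the vector field $b_V:=(V_1,RV_1)$ is divergence free by \eqref{R}. Define
\[
LU:=\begin{pmatrix}
-\nu u_{zz}+\ee_1u-f_0v+R(\ee_2Ru+\mu\theta)\\
-\nu v_{zz}+\ee_1v+f_0u\\
-\kappa\Delta\theta
\end{pmatrix},\qquad F(U):=LU+b_U\cdot\nabla U .
\]

Suppose that $u,v,T\in H^2$ satisfy \eqref{SYM} and \eqref{COM}. Then $U\in\cH$, and $w$ and $T$ are periodic and odd in $z$. By \eqref{R} we have $w=Ru$ and $q-\overline q=R(\ee_2w+T)$, since in each case the two sides have the same $z$-derivative and zero vertical mean. Also $\overline{b_U\cdot\nabla u}=2\,\overline{uu_x}$. Hence, with $F=F(U)$,
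\[
p_x=R(\ee_2Ru+\mu\theta)-\overline{F_1}+\langle F_1\rangle,\qquad\langle F_3\rangle=0 .
\]
Therefore, under \eqref{SYM} and \eqref{COM}, system \eqref{EQ-u}--\eqref{EQ-T} with \eqref{wp} is equivalent to
\begin{equation}\label{ABS}
U_t+PF(U)=0 .
\end{equation}

\subsection{Local Well-posedness}

We call $(u_0,v_0,T_0)$ \emph{admissible} if its components belong to $X$ and satisfy \eqref{SYM} and \eqref{COM}. The following notion of solution is that of \cite[Definition 4]{CLT20}.

\begin{definition}\label{D-1}
A strong solution on $[0,\cT]$ with admissible initial data is a triple $(u,v,T)$ such that

(i) conditions \eqref{SYM} and \eqref{IC} hold;

(ii) it has the regularity
\begin{align*}
&u,v,T,u_x,v_x,T_x\in L^\infty(0,\cT;H^1),\\
&u_z,v_z,u_{xz},v_{xz}\in L^2(0,\cT;H^1),\qquad T,T_x\in L^2(0,\cT;H^2),\\
&u,v,T\in L^\infty(0,\cT;L^\infty)\cap C([0,\cT];L^2),\\
&\nabla u,\nabla v,\nabla T\in L^2(0,\cT;L^\infty),\qquad u_t,v_t,T_t\in L^2(0,\cT;L^2);
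\end{align*}

(iii) equations \eqref{EQ-u}, \eqref{EQ-v} and \eqref{EQ-T} hold in $L^2(0,\cT;L^2)$, with $w$ and $p_x$ given by \eqref{wp}.
\end{definition}

\begin{remark}\label{R-1}
Every strong solution keeps \eqref{COM}, and hence solves \eqref{ABS}. Indeed, integrating \eqref{EQ-u} over $0<z<1$ and using \eqref{wp} gives
\[
\overline u_t-u|_{z=0}\,\overline u_x+\ee_1\overline u=f_0\langle v\rangle .
\]
So $y=\overline u_x$ solves $y_t-(u|_{z=0}\,y)_x+\ee_1y=0$ and vanishes initially. It follows that $\frac{d}{dt}|y|_0^2\le\|u_x\|_{L^\infty}|y|_0^2$, and $y\equiv0$.
\end{remark}

\begin{theorem}\label{T-LOCAL}
Let $(u_0,v_0,T_0)$ be admissible, and let $M>0$ satisfy $\|U_0\|_X^2\le M$. There is a time $\cT>0$, depending only on $M$ and the coefficients, such that system \eqref{EQ-u}--\eqref{EQ-T} has a unique strong solution on $[0,\cT]$ with these initial data. The solution depends continuously on the initial data: any two strong solutions $U$ and $U'$ satisfy, on their common interval of existence,
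\begin{equation}\label{STAB}
\|U(t)-U'(t)\|_0\le\|U_0-U_0'\|_0\,\exp\Big(C\int_0^t\|U'(\tau)\|_X^4\,d\tau\Big).
\end{equation}
\end{theorem}

The continuous dependence in \cite{CLT20} is likewise measured in $L^2$. Section 3.2.1 contains the estimate on which the proof rests. We use it to bound the Galerkin approximations in section 3.2.2, to show that they converge in section 3.2.3, and to obtain \eqref{STAB} in section 3.2.4.

\subsubsection{The linearized operator}
The derivative of $F$ at $W$, in the direction $V$, is $LV+Q(W,V)$, where
\[
Q(W,V):=b_W\cdot\nabla V+b_V\cdot\nabla W .
\]
We measure the dissipation by
\[
[V]_s^2:=\|V\|_s^2+\|V_z\|_s^2+\|RV_1\|_s^2+\|\pp_xV_3\|_s^2 .
\]

\begin{proposition}\label{P-KEY}
For $s\in\{0,1\}$ and $V,W\in\cH\cap H^{2+s}$,
\begin{equation}\label{KEY}
\big(LV+Q(W,V),V\big)_s\ge c\,[V]_s^2-C\,\|W\|_X\,\|V\|_s^{1/2}\,[V]_s^{3/2}.
\end{equation}
\end{proposition}

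\begin{proof}
Write $V=(u,v,\theta)$. The Coriolis terms cancel and $R$ is symmetric, so
\[
(LV,V)_s=\nu\|(u_z,v_z)\|_s^2+\ee_1\|(u,v)\|_s^2+\ee_2\|Ru\|_s^2+\kappa\|\nabla\theta\|_s^2+\mu(\theta,Ru)_s .
\]
Since $\overline{Ru}=0$, the choice of $\mu$ gives
\[
\mu|(\theta,Ru)_s|\le\mu\|\theta_z\|_s\|Ru\|_s\le\frac\kappa2\|\nabla\theta\|_s^2+\frac{\ee_2}2\|Ru\|_s^2 .
\]
Also $\|\theta\|_s\le\|\nabla\theta\|_s$, as $\langle\theta\rangle=0$. Hence $(LV,V)_s\ge c[V]_s^2$.

Next, let $A:=\sup_z|V|_s$. By \eqref{supz}, $A\le C\|V\|_s^{1/2}[V]_s^{1/2}$. So it suffices to bound both terms of $(Q(W,V),V)_s$ by $CA\|W\|_X[V]_s$. From \eqref{prod} and $\|b_V\|_s\le[V]_s$,
\[
|(b_V\cdot\nabla W,V)_s|\le CA\int_0^1|b_V|_s\,|\nabla W|_1\,dz\le CA\|W\|_X[V]_s .
\]
Because $b_W$ is divergence free, the other term $(b_W\cdot\nabla V,V)_s$ vanishes for $s=0$. For $s=1$, only the part in which $\pp_x$ falls on $b_W$ survives. With $a:=\pp_xW_1$ we have $\pp_xb_W=(a,Ra)$, and \eqref{prod} gives
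\begin{align*}
|(b_W\cdot\nabla V,V)_1|&=\big|\big(aV_x+(Ra)V_z,\,V_x\big)_0\big|\\
&\le CA\int_0^1\big(|a|_1|V_x|_0+|Ra|_0|V_z|_1\big)\,dz\le CA\|W\|_X[V]_1 .
\end{align*}
The last step uses $\|Ra\|_0\le\|a\|_1\le\|W\|_X$, which follows from \eqref{R}.
\end{proof}

We record the two forms in which \eqref{KEY} will be used. For $U=(u,v,\theta)\in\cH$, set
\[
E:=\|U\|_X^2,\qquad
D:=[U]_1^2+[U_x]_1^2+[U_z]_1^2=\|U\|_X^2+\|U_z\|_X^2+\|Ru\|_X^2+\|\theta_x\|_X^2 .
\]
If $U$ is smooth, then
\[
F(U)=LU+Q(\tfrac12U,U),\qquad \pp F(U)=L\,\pp U+Q(U,\pp U)\quad\text{for }\pp=\pp_x,\pp_z .
\]
Adding \eqref{KEY} with $s=1$ for $V=U,U_x,U_z$, we obtain
\begin{equation}\label{COER}
(F(U),U)_X\ge cD-C_0E^{3/4}D^{3/4}.
\end{equation}
If $U,U'\in\cH\cap H^2$ and $V=U-U'$, then
\[
F(U)-F(U')=LV+Q(U',V)+b_V\cdot\nabla V,
\]
and the last term is orthogonal to $V$ in $L^2$. So \eqref{KEY} with $s=0$ and Young's inequality give
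\begin{equation}\label{MONO}
\big(F(U)-F(U'),U-U'\big)_0\ge-C\|U'\|_X^4\,\|U-U'\|_0^2 .
\end{equation}

Finally, $E$ and $D$ control all the spatial norms in Definition \ref{D-1}. The Sobolev norms appear in $E$ and $D$ themselves, and \eqref{sup} and \eqref{R} give
\begin{equation}\label{REG}
\begin{aligned}
&\|U\|_{L^\infty}+\|b_U\|_0\le CE^{1/2},\qquad \|\nabla U\|_{L^\infty}+\|U\|_{H^2}\le CD^{1/2},\\
&\|F(U)\|_0\le C\|U\|_{H^2}+\|b_U\|_0\|\nabla U\|_{L^\infty}\le C(1+E^{1/2})D^{1/2}.
\end{aligned}
\end{equation}

\subsubsection{Galerkin approximation and a priori estimates}
For $n\ge1$, let $P_n$ be $P$ followed by truncation to the Fourier modes $|k|\le n$. This projection is orthogonal for both $(\cdot,\cdot)_0$ and $(\cdot,\cdot)_X$. Let $U_n=(u_n,v_n,\theta_n)$ solve the finite-dimensional system
\begin{equation}\label{GAL}
\pp_tU_n+P_nF(U_n)=0,\qquad U_n(0)=P_nU_0 .
\end{equation}
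Both $F$ and $P_n$ preserve the parities \eqref{SYM}, so $U_n$ has them too. By \eqref{MONO} with $U'=0$, the norm $\|U_n\|_0$ does not increase, so $U_n$ exists for all $t\ge0$.

Let $E_n$ and $D_n$ be the values of $E$ and $D$ at $U_n$. Taking the $X$-inner product of \eqref{GAL} with $U_n$ and using \eqref{COER}, we get
\begin{equation}\label{ENERGY}
\frac{dE_n}{dt}+2cD_n\le2C_0E_n^{3/4}D_n^{3/4},\qquad E_n(0)\le\|U_0\|_X^2 .
\end{equation}
By Young's inequality, $\frac{d}{dt}E_n+cD_n\le C_1E_n^3$. Choose $\cT:=(8C_1M^2)^{-1}$. As long as $E_n\le2M$, we have $E_n(t)+c\int_0^tD_n\,d\tau\le M+8C_1M^3t$. Thus $E_n$ cannot reach $2M$ before time $\cT$, and
\begin{equation}\label{BOUND}
\sup_{0\le t\le\cT}E_n\le2M,\qquad c\int_0^{\cT}D_n\,dt\le2M .
\end{equation}

\subsubsection{Passage to the limit}
Here we use only \eqref{BOUND}, and not the particular value of $\cT$. By \eqref{REG}, the sequence $F(U_n)$ is bounded in $L^2(0,\cT;L^2)$. For $m>n$, the difference $V=U_m-U_n$ satisfies
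\[
V_t+P_m\big(F(U_m)-F(U_n)\big)=-(P_m-P_n)F(U_n).
\]
The function $(P_m-P_n)V=U_m-P_nU_m$ contains only modes with $|k|>n$, so its $L^2$ norm is at most $\|\nabla U_m\|_0/n\le\sqrt{2M}/n$. Likewise $\|V(0)\|_0\le\sqrt{2M}/n$. Testing with $V=P_mV$ and using \eqref{MONO}, we find
\[
\frac12\frac{d}{dt}\|V\|_0^2\le CM^2\|V\|_0^2+\frac{\sqrt{2M}}{n}\,\|F(U_n)\|_0 .
\]
By Gronwall's inequality, $\sup_{[0,\cT]}\|V\|_0^2=O(1/n)$, uniformly in $m>n$. Hence $U_n$ converges in $C([0,\cT];L^2)$. The limit $U$ takes values in $\cH$ and satisfies \eqref{SYM} and \eqref{IC}.

Since $E$ and $D$ are weighted sums of squared Fourier coefficients, Fatou's lemma shows that $U$ also obeys \eqref{BOUND}. In particular $F(U)\in L^2(0,\cT;L^2)$, by \eqref{REG}. In $L^2(0,\cT;L^2)$, the sequence $Ru_n$ is bounded and so converges weakly to $Ru$, while $U_n$ converges strongly. Therefore
\[
F(U_n)=LU_n+(u_nU_n)_x+\big((Ru_n)U_n\big)_z\longrightarrow F(U)
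\]
in the sense of distributions, and hence weakly in $L^2(0,\cT;L^2)$. Testing \eqref{GAL} with a fixed trigonometric polynomial and letting $n\to\infty$, we obtain \eqref{ABS}, and so $U_t\in L^2(0,\cT;L^2)$. The rest of Definition \ref{D-1}(ii) follows from \eqref{BOUND} and \eqref{REG}. By section 3.1, $(u,v,\mu\theta)$ is a strong solution.

\subsubsection{Uniqueness and continuous dependence}
Let $U$ and $U'$ be two strong solutions. By Definition \ref{D-1} and Remark \ref{R-1}, they solve \eqref{ABS}, lie in $\cH\cap H^2$ for almost every $t$, and belong to $H^1(0,\cT;L^2)\cap L^\infty(0,\cT;X)$. So \eqref{MONO} gives
\[
\frac12\frac{d}{dt}\|U-U'\|_0^2\le C\|U'\|_X^4\,\|U-U'\|_0^2 .
\]
Gronwall's inequality yields \eqref{STAB}, and in particular uniqueness. This completes the proof of Theorem \ref{T-LOCAL}. \qed

\subsection{Global Well-posedness with Small Initial Data}

No further estimate is needed for small data.

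\begin{theorem}\label{T-GLOBAL}
There is $\delta>0$, depending only on the coefficients, with the following property. If $(u_0,v_0,T_0)$ is admissible and $\|U_0\|_X\le\delta$, then for every $\cT>0$ system \eqref{EQ-u}--\eqref{EQ-T} has a unique strong solution on $[0,\cT]$ with these initial data. It depends continuously on the initial data in the sense of \eqref{STAB}, and
\[
\|U(t)\|_X^2\le e^{-ct}\,\|U_0\|_X^2\qquad\text{for all }t\ge0 .
\]
\end{theorem}

\begin{proof}
Take $\delta:=c/(2C_0)$. Since $E_n\le D_n$, inequality \eqref{ENERGY} implies
\[
\frac{dE_n}{dt}+2\big(c-C_0E_n^{1/2}\big)D_n\le0 .
\]
So $E_n$ does not increase while $E_n^{1/2}<2\delta$, and therefore $E_n^{1/2}\le\delta$ for all time. It follows that $\frac{d}{dt}E_n+cD_n\le0$, whence
\[
E_n(t)\le e^{-ct}\|U_0\|_X^2,\qquad c\int_0^\infty D_n\,dt\le\delta^2 .
\]
Thus \eqref{BOUND} holds with $M=\delta^2$ for every $\cT$, and sections 3.2.3 and 3.2.4 apply. The decay estimate passes to the limit by Fatou's lemma.
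\end{proof}

\end{document}
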